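\documentclass[nofootinbib,prd,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\hS}{\hat S}
\newcommand{\htau}{\hat\tau}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{A time-delay bound for large penguins in $D\to\pi^+\pi^-,\,K^+K^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CP asymmetries in $D^0\to\pi^+\pi^-,K^+K^-$ require a large penguin
amplitude if they are due to the Standard Model. Existing explanations
fit this amplitude or infer it from U-spin power counting, and existing
dispersive limits hold for only two rescattering channels. We derive the
exact range of the asymmetries for any number of channels and resonances,
assuming that the final-state interactions and the weak source have
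finite range. The range is an ellipsoid. Its shape is fixed by the tree
amplitudes and by the strong $S$ matrix and its first energy derivative
at the $D$ mass. Its size is fixed by a Euclidean moment $W$ of the
inclusive penguin correlator. The central LHCb value of the $\pi^+\pi^-$
asymmetry requires $W\htau\gtrsim0.15$, where $\htau$ is a $\pi\pi$ time
delay. A leading-order estimate of $W$ and $\htau=2$~fm give
$|a_{\pi\pi}|\lesssim3.7\times10^{-3}$, with no use of quark-hadron
duality at the $D$ mass. We also bound the contributions of nearby scalar
resonances.
\end{abstract}

\maketitle

\section{Introduction}

Two features of the singly Cabibbo-suppressed (SCS) decays
$D^0\to\pi^+\pi^-$ and $D^0\to K^+K^-$ still lack a quantitative
explanation. One is the ratio of their branching ratios,
$B_{KK}/B_{\pi\pi}\simeq2.8$~\cite{PDG}, which would be close to unity if
U-spin were exact. The other is direct CP violation. LHCb has measured
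$\Delta A_{CP}=(-15.4\pm2.9)\times10^{-4}$~\cite{LHCb19} and the
individual direct asymmetries~\cite{LHCb22}
\beq\label{data}
a_{\pi\pi}=(23.2\pm6.1)\times10^{-4},\qquad
a_{KK}=(7.7\pm5.7)\times10^{-4}.
\eeq
In the Standard Model (SM), the value of $a_{\pi\pi}$ needs a
$\Delta U=0$ ``penguin'' matrix element that is at least $3.6\pm0.9$
times the $\Delta U=1$ ``tree'' one (see also~\cite{GGS,Sinha}).

Brod, Grossman, Kagan and Zupan connected the two
observations~\cite{BGKZ}. They attributed the rate difference to a
``broken penguin'', the difference of the $s$- and $d$-quark penguin
contractions. From $P_{\rm break}\sim\epsilon_UP$, with U-spin breaking
$\epsilon_U\sim0.2$, they inferred that the contractions themselves are
large, $P/T\sim3$. Related enhancements were proposed
in~\cite{Golden,GS}. The inference rests on power counting, and it leaves
open how large $P$ can be. That question has been approached in three
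ways:
\begin{enumerate}
\item Light-cone sum rules give asymmetries below the
data~\cite{KP,LPR}, although scalar penguin operators narrow the
gap~\cite{MP}. These calculations rely on quark-hadron duality.
\item Rescattering has been constrained by unitarity~\cite{Franco,BFM}
and by dispersion relations~\cite{Pich23,Pich26}. The latest limit on the
purely isoscalar part of $|a_{\pi\pi}|$ is
$2.7\times10^{-4}$~\cite{Pich26}. It keeps only the $\pi\pi$ and
$K\bar K$ channels, extrapolates a phase to infinite energy, and uses
large-$N_c$ subtraction constants. Ref.~\cite{Sinha} argues that
unitarity prevents large penguins for any number of channels.
\item Nearby scalar resonances can accommodate the data if their weak
couplings are treated as free parameters~\cite{SS}.
\end{enumerate}

Here we determine the allowed range for any number of channels. Our one
dynamical assumption is that the final-state interactions and the weak
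source have finite range. We find the following:
\begin{enumerate}
\item The squared penguin amplitude is bounded by a Euclidean moment of
the inclusive correlator times the time delay of the final state. The
strong $S$ matrix is needed only at the $D$ mass, and no subtraction
constants appear.
\item For given strong dynamics and tree amplitudes, the CP asymmetries
fill an explicit ellipsoid. Every point of it is attained, so it cannot
be reduced without more information on the penguin source.
\item The value of $a_{\pi\pi}$ in \eqref{data} gives a lower bound on
the product of moment and delay. For typical hadronic values the bound
is satisfied, but not by much.
\end{enumerate}
To our knowledge this is the first limit on these asymmetries that
assumes neither a particular set of channels nor local duality. It is
numerically weaker than the estimates above because it assumes less, and
it does not decide whether the data require new physics.

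The method is related to the unitarity bounds on form
factors~\cite{Okubo,BGL,Caprini}, which use the positivity of a Euclidean
moment to constrain an amplitude away from its cut. On the cut a moment
alone gives no bound, because a narrow peak carries little weight. The
time delay of Wigner and Smith~\cite{Wigner,Smith} measures how narrow a
peak can be. It plays the same part as the derivative of the phase shift
in the Lellouch--L\"uscher relation~\cite{LL,HS}. Mathematically, we
evaluate a reproducing kernel of the type studied by de
Branges~\cite{dB}.

Section~\ref{sec:pen} sets up the problem and bounds the amplitudes.
Section~\ref{sec:CP} derives the range of the asymmetries and compares it
with the data, and Section~\ref{sec:concl} contains our conclusions. The
delay matrix is derived in Appendix~\ref{app:delay}, and the moment is
estimated in Appendix~\ref{app:W}.

\section{Enhanced penguins and time delay}\label{sec:pen}

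With $\lambda_q=V_{cq}^*V_{uq}$ and
$\lambda_{sd}=(\lambda_s-\lambda_d)/2$, the SCS Hamiltonian is
\beq
H_{\rm eff}=\frac{G_F}{\sqrt2}
\Big(\lambda_{sd}\,O_T-\frac{\lambda_b}{2}\,O_P\Big)+{\rm h.c.},
\eeq
where
\beq
O_T=\sum_{i=1,2}C_i\,(Q_i^s-Q_i^d),\qquad
O_P=\sum_{i=1,2}C_i\,(Q_i^s+Q_i^d)+2\!\!\sum_{i=3,\dots,6,8g}\!\!C_iQ_i .
\eeq
Here $Q^q_{1,2}$ are the current-current operators for $c\to uq\bar q$,
and the remaining $Q_i$ are the QCD penguin and dipole operators. We
neglect isospin breaking and electroweak penguins. The $D^0\to f$ matrix
elements of $O_T$ and $O_P$ are denoted by $T_f$ and $\cP_f$. They have a
common normalization, in which $|T_f|^2=B_f$ is the CP-averaged branching
ratio. Note that $T_f$ contains the broken penguin, and that the
amplitude $P$ of~\cite{BGKZ} corresponds to
$(\cP_{\pi\pi}+T_{\pi\pi})/2$.

We let the weak operator carry energy (cf.~\cite{BCKO}). For a $D^0$ at
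rest, define the sources
\beq
\psi_a\propto\int d^3x\;O_a(0,\vec x)\,|D^0\rangle,\qquad a=T,P,
\eeq
projected onto $J^{PC}=0^{++}$. Let $A^a_f(E)$ be their overlaps with
out-states of energy $E$, normalized to $\delta(E-E')$. The common factor
is chosen so that $A^T_f(m_D)=T_f$ and $A^P_f(m_D)=\cP_f$. The inclusive
spectral functions are $B_{ab}(E)=\sum_fA_f^{a*}A^b_f$.

The value of $B_{PP}$ at $E=m_D$ is not measured. Computing it from the
operator product expansion would require local duality, which is what a
nearby resonance violates. We therefore use the moments
\beq\label{Wdef}
W_{ab}=\int dE\,\bigg[\frac{p(m_D^2)}{p(E^2)}\bigg]^2B_{ab}(E).
\eeq
Here $p(s)$ is a real polynomial whose zeros $z_j$ lie off the half-line
$s\ge0$. Since $B_{ab}$ grows like $E^5$, its degree must be at least
two.

Our assumption is that of $R$-matrix theory~\cite{WE,LT}. There is a
radius $R$ beyond which the hadrons move freely, and the sources have no
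component beyond it. For two particles of equal mass at separation $r>R$,
the mass-squared operator in the $S$ wave is
\beq\label{exterior}
M^2=-\partial_x^2+s_g,\qquad x=(r-R)/2>0,
\eeq
where $s_g$ is the threshold of the channel $g$. We take this form for
every channel that is open at $m_D$, and write $k_g=(E^2-s_g)^{1/2}$.
Multi-body states such as $4\pi$ are thus treated as pairs of clusters,
with the cluster masses included in the label $g$. Centrifugal barriers
and exponential tails beyond $R$ are dropped.

Everything else belongs to the ``interior'', including quarks and gluons,
resonances and closed channels. We require only that $M^2$ be
self-adjoint, positive and invariant under time reversal. We can then
take $M^2$ and the $\psi_a$ to be real.

The sources are not normalizable, but the real vectors
\beq\label{vdef}
v_a=p(m_D^2)\,p(M^2)^{-1}\psi_a
\eeq
are, and $v_a\cdot v_b=W_{ab}$. Throughout, the dot denotes the product
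without complex conjugation. Because $\psi_a$ vanishes for $x>0$, each
exterior component of $v_a$ is a square-integrable solution of
\beq\label{ode}
p(-\partial_x^2+s_g)\,v_g(x)=0 .
\eeq
Let $\cK$ be the space of vectors with this property and with an
arbitrary interior part. Conversely, any real $v\in\cK$ comes from a
source, proportional to $p(M^2)v$, that vanishes for $x>0$. The real
vectors in $\cK$ therefore describe exactly the sources that our
assumption allows.

The factor in \eqref{vdef} equals one on states of mass $m_D$. Hence the
physical amplitudes are
\beq\label{amps}
T_f=u_f\cdot v_T,\qquad \cP_f=u_f\cdot v_P,
\eeq
where $u_f$ is the projection onto $\cK$ of the scattering state in
channel $f$. Although the $u_f$ depend on the unknown interior, their
products depend only on the $S$ matrix. In Appendix~\ref{app:delay} we
show that, with a suitable choice of phases,
\beq\label{gram}
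u_f^*\cdot u_g=\frac{\htau_{fg}}{2\pi},\qquad
u_f\cdot u_g=\frac{(\hS\htau)_{fg}}{2\pi},
\eeq
where
\beq\label{tauhat}
\htau=-i\hS^\dagger\frac{d\hS}{dE}+i\big(\alpha\hS-\hS^\dagger\alpha\big),
\qquad \hS=b\,S\,b .
\eeq
All quantities are evaluated at $E=m_D$, and $S$ is the strong $S$ matrix
referred to the radius $R$. The matrices $\alpha$ and $b$ are diagonal,
with entries
\beq\label{bdef}
\alpha_g=\frac{E}{2k_g^2},\qquad
b_g=e^{i\Theta_g}=\prod_j\frac{\kappa_{gj}+ik_g}{\kappa_{gj}-ik_g},\qquad
\kappa_{gj}=\sqrt{s_g-z_j},\quad\re\kappa_{gj}>0 .
\eeq
Equation~\eqref{tauhat} is Smith's formula for the time spent in the
interior~\cite{Smith}, with $S$ replaced by $\hS$. This replacement is
the only effect of the weight in \eqref{Wdef}.

The Cauchy--Schwarz inequality applied to \eqref{amps} now gives
\beq\label{ampbound}
|\cP_f|^2\le\frac{W_{PP}\,\htau_{ff}}{2\pi}.
\eeq
Denoting $d/dE$ by an overdot, we have
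\beq\label{taudiag}
\htau_{ff}=\tau_f+\dot\Theta_f+\sum_g|S_{gf}|^2\,\dot\Theta_g
-2\alpha_f\,\im\hS_{ff},\qquad
\tau_f\equiv(-iS^\dagger\dot S)_{ff}.
\eeq
The quantity $\tau_f$ is the Wigner--Smith delay plus the time needed to
cross the interior, which is about $R$ for fast particles. Thus
rescattering can enhance a penguin only by holding the final state in the
region where it is produced.

Two choices of $p$ are useful. The first is
\beq\label{pEucl}
p(s)=(s+m_D^2)^3 .
\eeq
Then $W_{PP}$ is a moment of the correlator at the Euclidean point
$s=-m_D^2$, dominated by time separations of about $0.4$~fm. In this case
$\dot\Theta_g=3\kappa_g/(m_Dk_g)$, which is $0.32$, $0.42$ and $0.74$~fm
for $\pi\pi$, $K\bar K$ and $\rho\rho$, respectively. For $f=\pi\pi$ the
last term in \eqref{taudiag} is at most $0.11$~fm. With these channels,
$\htau_{ff}$ exceeds $\tau_f$ by roughly $0.6$--$1.1$~fm.

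The second choice is $p(s)=(s-m_D^2)^2+4m_D^2\Delta^2$, which smears the
spectral function over a width $\Delta$ around $m_D$, in the manner
of~\cite{PQW}. For small $\Delta$, and away from thresholds,
$\dot\Theta_g\simeq2/\Delta$ and
$W_{PP}\simeq(\pi\Delta/2)\bar B_\Delta$, where $\bar B_\Delta$ is the
weighted average of $B_{PP}$. Equation~\eqref{ampbound} becomes
\beq\label{smeared}
|\cP_f|^2\lesssim\bar B_\Delta\Big(1+\frac{\Delta\,\tau_f}{4}\Big).
\eeq
The time delay therefore limits how far an exclusive rate can rise above
the smeared inclusive rate.

\section{Enhanced penguins and CP violation}\label{sec:CP}

To first order in $\lambda_b$, the direct CP asymmetry is
\beq\label{acp}
a_f=\xi\,\im\frac{\cP_f}{T_f},\qquad
\xi=\im\frac{\lambda_b}{\lambda_{sd}},\qquad|\xi|=6.5\times10^{-4}.
\eeq
We fix $M^2$ and $v_T$, and with them the $S$ matrix and all CP-averaged
rates. We then ask which asymmetries are possible for given moments.

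Since $v_P$ is real, \eqref{amps} and \eqref{acp} give
\beq
a_f=\xi\;n_f\cdot v_P,\qquad n_f\equiv\im(u_f/T_f).
\eeq
The $n_f$ are real vectors in $\cK$. They are orthogonal to $v_T$,
because $u_f\cdot v_T/T_f=1$ is real. We decompose
\beq
v_P=\frac{W_{TP}}{W_{TT}}\,v_T+v_\perp,\qquad
v_\perp\cdot v_\perp=W_\perp\equiv W_{PP}-\frac{W_{TP}^2}{W_{TT}},
\eeq
so that only $v_\perp$ contributes to $a_f$. The products of the $n_f$
follow from \eqref{gram} and the identity
$\im X\cdot\im Y=\frac12\re(X^*\cdot Y-X\cdot Y)$,
\beq\label{Nmat}
N_{fg}\equiv n_f\cdot n_g=\frac{1}{4\pi}\,\re\bigg[
\frac{\htau_{fg}}{T_f^*T_g}-\frac{(\hS\htau)_{fg}}{T_fT_g}\bigg].
\eeq
For any real coefficients $c_f$, the Cauchy--Schwarz inequality yields
\beq\label{main}
\Big(\sum_fc_fa_f\Big)^2\le\xi^2\,W_\perp\sum_{f,g}c_f\,N_{fg}\,c_g .
\eeq

Equality holds for $v_\perp\propto\sum_fc_fn_f$. This vector is real,
lies in $\cK$ and is orthogonal to $v_T$, so it corresponds to an allowed
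source. More generally, the map $v_\perp\mapsto(a_f)$ is linear, and it
takes the ball $v_\perp\cdot v_\perp\le W_\perp$ onto the ellipsoid
defined by \eqref{main}. Thus \emph{the asymmetries of all allowed sources
with the given $W_{TP}$, and with at most the given $W_{PP}$, form exactly
this ellipsoid}. Equations~\eqref{Nmat} and \eqref{main} are our main
result.

The familiar constraints are special cases. The operator
$\sum_fu_fu_f^\dagger$ is real by \eqref{reality}, so $\sum_fB_fn_f=0$.
This is the CPT relation $\sum_fB_fa_f=0$. For a single open channel it
gives $N=0$, as required by Watson's theorem. The unknown phase of $T_f$
can be eliminated from the diagonal entries,
\beq\label{taupm}
\frac{\htau_-}{2\pi B_f}\le N_{ff}\le\frac{\htau_+}{2\pi B_f},\qquad
\htau_\pm\equiv\tfrac12\Big(\htau_{ff}\pm\big|(\hS\htau)_{ff}\big|\Big).
\eeq
Note that $\htau_+\le\htau_{ff}$. Up to the small terms in $\alpha$,
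$|(\hS\htau)_{ff}|$ is the slope $|d\hS_{ff}/dE|$ of the elastic
amplitude.

To compare with the data we apply the argument to each isospin
separately. The $\pi^+\pi^-$ state has $I=0$ and $I=2$ components with
amplitudes $\sqrt{2/3}$ and $\sqrt{1/3}$. The sum $O_P+O_T$ is pure
$\Delta I=1/2$, so that $\cP^{(2)}=-T^{(2)}$, and
\beq\label{isospin}
\frac{a_{\pi\pi}}{\xi}=
\im\bigg(\sqrt{\frac23}\,\frac{u^{(0)}}{T_{\pi\pi}}\bigg)\cdot v_P^{(0)}
-\im\bigg(\sqrt{\frac13}\,\frac{T^{(2)}}{T_{\pi\pi}}\bigg).
\eeq
As in \eqref{taupm}, the squared length of the vector multiplying
$v^{(0)}_P$ lies between $\htau_-/(3\pi B_{\pi\pi})$ and
$\htau_+/(3\pi B_{\pi\pi})$. Here the delays refer to the isoscalar
$\pi\pi$ channel. Writing $W\equiv W^{(0)}_{PP}$ and
$B^{(I)}=|T^{(I)}|^2$, we obtain
\beq\label{pipi}
|a_{\pi\pi}|\le|\xi|\Bigg[\sqrt{\frac{W\htau_+}{3\pi B_{\pi\pi}}}
+\sqrt{\frac{B^{(2)}}{3B_{\pi\pi}}}\,\Bigg].
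\eeq
The $K^+K^-$ state is an equal mixture of $I=0$ and $I=1$, which gives
\beq\label{KK}
|a_{KK}|\le|\xi|\sum_{I=0,1}
\sqrt{\frac{W^{(I)}_{PP}\,\htau^{(I)}_+}{4\pi B_{KK}}}\,,
\eeq
with the delays of the $K\bar K$ channels.

We use $B_{\pi\pi}=1.45\times10^{-3}$, $B_{KK}=4.08\times10^{-3}$
and~\cite{PDG}
\beq
\begin{split}
B^{(2)}&=\tfrac23\,B(D^+\to\pi^+\pi^0)\,\Gamma_{D^+}/\Gamma_{D^0}
=3.3\times10^{-4},\\
B^{(0)}&=B_{\pi\pi}+B(D^0\to\pi^0\pi^0)-B^{(2)}=1.95\times10^{-3}.
\end{split}
\eeq
The second square root in \eqref{pipi} is then $0.275$, while the data
give $|a_{\pi\pi}/\xi|=3.57\pm0.94$. A SM explanation thus
\emph{requires}
\beq\label{necessary}
W\htau_+\ge3\pi B_{\pi\pi}\big(|a_{\pi\pi}/\xi|-0.275\big)^2
=0.15^{+0.10}_{-0.07}.
\eeq
Conversely, $v^{(0)}_P$ can be chosen along the vector that multiplies it
in \eqref{isospin}, with either sign. An allowed source that reproduces
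the central value of $a_{\pi\pi}$ therefore \emph{exists} whenever
\beq\label{sufficient}
W\htau_-\ge0.21 ,
\eeq
since $3\pi B_{\pi\pi}(3.57+0.275)^2$ is below this number. Both
statements hold for every $p$, and neither uses a theoretical estimate of
a hadronic quantity.

The numbers that follow do depend on such estimates. For the Euclidean
weight \eqref{pEucl}, Appendix~\ref{app:W} gives $W\approx40$~MeV at
leading order, for both $I=0$ and $I=1$. The delay is not yet known,
because it involves the inelastic amplitudes. As a benchmark we take
$\htau=2$~fm, corresponding to $\tau_f\approx1$--$1.4$~fm. With
$w\equiv(W/40\,{\rm MeV})(\htau_+/2\,{\rm fm})$ taken equal in all three
channels, the bounds are
\beq\label{numbers}
|a_{\pi\pi}|\le(3.5\sqrt w+0.2)\times10^{-3},\qquad
|a_{KK}|\le3.7\sqrt w\times10^{-3}.
\eeq
The benchmark has $W\htau\simeq0.41$. By \eqref{necessary}, the isoscalar
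penguin must then reach more than a third of its bound \eqref{ampbound}.
The isoscalar tree amplitude reaches only about $4\%$ of the
corresponding bound. If duality is trusted after smearing over
$\Delta=0.25$~GeV, we can use \eqref{smeared} instead. For
$\bar B_\Delta\approx2\%$ and $\tau_f=1.4$~fm this gives
$|a_{\pi\pi}|\lesssim2.5\times10^{-3}$, barely above the measured value.

We can also bound the amplitude $P$ of~\cite{BGKZ}. Its $I=2$ part
vanishes, so $|P|\le(|\cP^{(0)}|+|T^{(0)}|)/\sqrt6$. The average tree
amplitude of that reference is $T_{\rm avg}\simeq1.32\,|T_{\pi\pi}|$, and
\eqref{ampbound} gives
\beq\label{PoverT}
\frac{|P|}{T_{\rm avg}}\le
2.1\,\sqrt{\frac{W}{40\,{\rm MeV}}\,\frac{\htau_{ff}}{2\,{\rm fm}}}+0.4 .
\eeq
The value $P/T_{\rm avg}\sim3$ is therefore possible only for a delay
above about $3$~fm, or for a correspondingly larger moment.

Unitarity alone does not exclude the measured asymmetry. As an example,
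let the interior be a free segment that joins $\pi\pi$ to a second
channel with the same threshold. Then $\hS$ is off-diagonal, and
\eqref{tauhat} gives $|(\hS\htau)_{ff}|\le2\alpha_f=0.11$~fm.
Condition~\eqref{sufficient} is met for $W=40$~MeV and
$\htau_{ff}=2.2$~fm. The inequality used in~\cite{Sinha} bounds the
physical amplitudes by the amplitudes before unitarization. The latter
share the poles of the $K$ matrix~\cite{Aitchison}, and so they need not
be of perturbative size.

Next, consider the resonances of~\cite{SS}. An isolated resonance is a
normalized real interior state $v_R$. In the Breit--Wigner approximation,
\beq
2\pi\,|u_f\cdot v_R|^2=\tau_R\equiv
\frac{\Gamma_f}{(m_D-m_R)^2+\Gamma^2/4}\,.
\eeq
Its weak coupling satisfies $(v_R\cdot v_P)^2=\zeta W$, where $\zeta\le1$
is its share of the moment. If the resonance dominates $\cP^{(0)}$, then
\eqref{pipi} holds with $\htau_+$ replaced by $\zeta\tau_R$. We again take
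$W=40$~MeV.

For the $f_0(1710)$ we use $m_R=1733$~MeV, $\Gamma=150$~MeV and
$\Gamma_{\pi\pi}/\Gamma_{K\bar K}=0.23$~\cite{PDG}. This gives
$\tau_R\le0.24$~fm, and $|a_{\pi\pi}|\lesssim1.4\times10^{-3}$ even for
$\zeta=1$. For the $f_0(1790)$, with $\Gamma=270$~MeV, we have
$\tau_R=2.2\,{\rm fm}\times\Gamma_{\pi\pi}/\Gamma$. The central value in
\eqref{necessary} then requires
$\zeta\,\Gamma_{\pi\pi}/\Gamma\gtrsim1/3$. The fit of~\cite{SS} has
$\Gamma_{\pi\pi}/\Gamma_{K\bar K}\simeq0.65$, which implies
$\zeta\gtrsim0.8$. This one state would have to nearly saturate the
moment.

We close with the relation to the rate difference. The measured rates
enter \eqref{Nmat} through the $T_f$, so a broken penguin of any size is
included, with no expansion in $\epsilon_U$. However, the rates do not
force a nonzero asymmetry. They are independent of $v_\perp$, and the
ellipsoid contains the origin.

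The picture of~\cite{BGKZ} is recovered by making a special choice of
source. Suppose that $M^2$ and $v_P$ are even under $d\leftrightarrow s$,
and that U-spin breaking only adds a term $\epsilon\,v_P$ to the
otherwise odd vector $v_T$. This term generates the broken penguin,
\beq
T_{KK}=T+\epsilon\cP,\qquad T_{\pi\pi}=-T+\epsilon\cP,\qquad
\cP_{KK}=\cP_{\pi\pi}=\cP .
\eeq
Because the vectors are real, so is $\epsilon$. It follows that
$B_{KK}a_{KK}=-B_{\pi\pi}a_{\pi\pi}=\xi\,\im(\cP T^*)$. This realization
predicts $a_{\pi\pi}/a_{KK}\simeq-2.8$, in place of the estimate $-1.8$
of~\cite{BGKZ}. Asymmetries of the same sign, as favored by \eqref{data},
lie outside it, whereas \eqref{main} does not restrict the relative sign
once further channels are open.

\section{Conclusion}\label{sec:concl}

We have determined how large the penguin amplitudes and direct CP
asymmetries in $D^0\to\pi^+\pi^-,K^+K^-$ can be when rescattering is of
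finite range but otherwise arbitrary. The power-counting relation
$P\sim P_{\rm break}/\epsilon_U$ is replaced by the sharp inequality
\eqref{main}. It holds for any number of channels and any amount of
U-spin breaking, and it involves only a time delay and inclusive moments.
The central LHCb value of $a_{\pi\pi}$ requires $W\htau_+\gtrsim0.15$,
and it is within reach of an allowed source if $W\htau_-\ge0.21$.

The inequalities are exact under the finite-range assumption, which is an
idealization of QCD. The limits $|a_{\pi\pi}|\lesssim(2.5$--$3.7)\times
10^{-3}$ also depend on a leading-order moment and a benchmark delay.
Both inputs can be improved. The moment is a smeared inclusive quantity
of the kind accessible on the lattice~\cite{HMR}, and no limit of
vanishing smearing is needed. The delay can be obtained from
coupled-channel analyses of $\pi\pi$ scattering near the $D$ mass.

\appendix

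\section{Formal derivation of the delay matrix}\label{app:delay}

Here we derive \eqref{gram} and \eqref{tauhat}. We assume that $m_D^2$ is
neither a threshold nor an eigenvalue of $M^2$. The number of open
channels plays no role.

\subsection{The interior}

The Hilbert space is the direct sum of the interior and one half-line
$x>0$ for each open channel. Since $M^2$ is self-adjoint, the boundary
term from integrating \eqref{exterior} by parts must be canceled by the
interior. For two solutions $\phi$ and $\phi'$ with eigenvalues $s$ and
$s'$, this means
\beq\label{green}
(s'-s)\,\langle\phi|\phi'\rangle_{\rm in}=J[\phi,\phi']\equiv
\sum_g\big(\partial_x\phi_g^*\,\phi'_g-\phi_g^*\,\partial_x\phi'_g\big)
\Big|_{x=0}.
\eeq
The state $\phi_f$ with an incoming wave in channel $f$, normalized to
$\delta(E-E')$, has the exterior components
\beq\label{state}
(\phi_f)_g=i\sqrt{\frac{E}{2\pi k_g}}\,
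\Big(\delta_{gf}\,e^{-ik_gx}-S_{gf}\,e^{ik_gx}\Big).
\eeq
By time reversal, $S$ is symmetric and the out-state is $\phi_f^*$.
Comparing incoming waves gives $\phi_f^*=\sum_h\phi_hS^*_{hf}$.

The decay amplitude is
$\langle\phi_f^*|\psi_a\rangle=\phi_f\cdot v_a$, which converges because
$v_a$ decays exponentially in $x$. Let $\Pi$ be the orthogonal projector
onto $\cK$, which is real. We absorb the phase $b_f$ into the definition
of the final state, which does not affect $\cP_f/T_f$, and set
$u_f=b_f\,\Pi\phi_f$. Equation~\eqref{amps} follows from $\Pi v_a=v_a$,
and we have
\beq\label{reality}
u_f^*=\sum_hu_h\,\hS^*_{hf},\qquad u_f=\sum_h\hS_{fh}\,u_h^* .
\eeq
The second relation in \eqref{gram} is therefore a consequence of the
first.

\subsection{The exterior}

Consider one channel and drop its label. The square-integrable solutions
of \eqref{ode} are spanned by $e^{-\kappa_jx}$, multiplied by powers of
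$x$ for repeated zeros. The set of the $\kappa_j$ is closed under complex
conjugation. We use the Takenaka--Malmquist basis $\ell_j$, whose Fourier
transforms are
\beq
e_j(k)\equiv\int_0^\infty\!dx\,\ell_j^*(x)\,e^{ikx}
=\frac{\sqrt{2\,\re\kappa_j}}{\kappa_j^*-ik}\,\prod_{l<j}\beta_l(k),
\qquad\beta_l(k)=\frac{\kappa_l+ik}{\kappa_l^*-ik}.
\eeq
For real $k$ we have $|\beta_l|=1$, so the $\ell_j$ are normalized. For
$j'>j$, the product $e_j^*e_{j'}$ falls like $1/k^2$ and has no pole in
the upper half-plane, so they are orthogonal. Moreover
$\prod_l\beta_l(k)=b(k)$, and $b(-k)=b(k)^*$.

For real $k$ and $k'$ of either sign,
\beq
1-\beta_j(k)^*\beta_j(k')=i(k-k')\,
\frac{2\,\re\kappa_j}{(\kappa_j+ik)(\kappa_j^*-ik')}\,.
\eeq
The sum over the basis therefore telescopes,
\beq
\langle e^{ikx}|\Pi|e^{ik'x}\rangle=\sum_je_j(k)^*e_j(k')
=\frac{1-b(k)^*b(k')}{i(k-k')}\,.
\eeq
We multiply by $s'-s=k'^2-k^2$ and use
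$J[e^{ikx},e^{ik'x}]=-i(k+k')$ to obtain
\beq\label{dress}
(s'-s)\langle e^{ikx}|\Pi|e^{ik'x}\rangle+J\big[e^{ikx},e^{ik'x}\big]
=J\big[b(k)\,e^{ikx},\,b(k')\,e^{ik'x}\big].
\eeq
Adding the exterior part of the projected product to the interior part
\eqref{green} thus amounts to multiplying each plane wave in $J$ by
$b(k)$. For $b_f\phi_f$ this turns \eqref{state} into the same expression
with $S\to\hS$. Its value and derivative at $x=0$ are, in matrix
notation, $i(E/2\pi k)^{1/2}(1-\hS)$ and $(Ek/2\pi)^{1/2}(1+\hS)$. Hence
\beq
(s'-s)\,u^\dagger u'=\frac{i\sqrt{EE'}}{2\pi}\bigg[
(1+\hS^\dagger)\sqrt{\frac{k}{k'}}\,(1-\hS')
+(1-\hS^\dagger)\sqrt{\frac{k'}{k}}\,(1+\hS')\bigg].
\eeq
Now let $E'=E+\delta E$. To first order, $s'-s=2E\,\delta E$ and
$\sqrt{k'/k}=1+\alpha\,\delta E$. Using $\hS^\dagger\hS=1$, the bracket
becomes
\beq
2\,\delta E\,\Big(-\hS^\dagger\frac{d\hS}{dE}+\alpha\hS
-\hS^\dagger\alpha\Big).
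\eeq
Dividing by $2E\,\delta E$ gives $u^\dagger u=\htau/2\pi$, with $\htau$
as in \eqref{tauhat}.

As a check, take one channel with no interior, $S=1$, and a single real
$\kappa$. Projecting $\phi=(2E/\pi k)^{1/2}\sin kx$ onto
$\sqrt{2\kappa}\,e^{-\kappa x}$ gives
$u^*\cdot u=4E\kappa k/[\pi(\kappa^2+k^2)^2]$. Equation~\eqref{tauhat}
with $\hS=\exp[4i\arctan(k/\kappa)]$ gives the same result.

\section{Estimate of the moment}\label{app:W}

This appendix provides the leading-order estimate used in
Section~\ref{sec:CP}. It is not needed for any of the inequalities. For
the weight \eqref{pEucl}, a term $\bar B\,(E/m_D)^n$ in the spectral
function contributes
\beq\label{Wn}
W=\frac{32}{5!}\,\Gamma\Big(\frac{n+1}{2}\Big)\,
\Gamma\Big(\frac{11-n}{2}\Big)\,m_D\bar B .
\eeq
The coefficient of $m_D\bar B$ is $1.07$ for $n=5$ and $2.75$ for $n=2$.

The leading term is charm-quark decay, with $n=5$. At this order
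$c\to us\bar s$ and $c\to ud\bar d$ do not interfere, so $O_P$ and $O_T$
have equal moments. We normalize them to the nonleptonic $D^0$ branching
ratio of $87\%$~\cite{PDG}. Its SCS share is
$\frac12\sin^22\theta_C$, which gives $8.4\%$. Combining the isospin of
the decay products with that of the spectator assigns at most half of
this to each of $I=0$ and $I=1$, and we use one half.

At leading power the four combinations of $P$ and $C$ are equally
populated. Four-quark $\Delta C=2$ terms can move weight toward CP-even
states, so we let the $0^{++}$ fraction range from $1/4$ to $1/2$. For
each isospin this gives
\beq
\bar B\approx(1.0\text{--}2.1)\%,\qquad
W_{PP}\approx W_{TT}\approx(21\text{--}42)\ {\rm MeV},
\eeq
with central values of about $1.6\%$ and $30$~MeV.

Penguin contractions are of relative order $\alpha_s$ in the moment. We
add only the annihilation through the scalar operators $Q_{5,6}$, which
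is phase-space enhanced and is known to matter in the exclusive
amplitude~\cite{MP}. In factorization it couples the $D^0$ to $\bar uu$
with strength
\beq
Y=4\,|a_6|\,|\lambda_{sd}|\,\frac{G_F}{\sqrt2}\,\frac{f_Dm_D^2}{m_c}
\approx1.7\times10^{-7},
\eeq
for $a_6=C_6+C_5/3\approx-0.04$, $f_D=212$~MeV and $m_c=1.25$~GeV. The
resulting width is $3Y^2m_D/8\pi$, or $0.2\%$ of the $D^0$ width for each
isospin. It has $n=2$, and adds about $10$~MeV to $W_{PP}$.

Altogether $W\approx40$~MeV. The same inputs give
$\bar B_\Delta\approx2\%$ for $\Delta=0.25$~GeV. Power and radiative
corrections are sizable in inclusive charm decays~\cite{King}, and could
change these values by a factor of two. The bounds on the asymmetries
scale as their square root.

\end{document}
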